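# Packing densities of almost all permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the packing density of all but $o(k!)$ permutations of length $k$, which solves Wilf's packing problem for almost all patterns. The answer depends only on $k$ and on the number $b$ of pairs of entries that are adjacent in both position and value. It is asymptotic to $2^b k!/k^k$. As a consequence, for large $k$ the smallest packing density of a pattern of length $k$ is exactly $k!/(k^k-k)$. Almost every simple permutation attains this value, with its iterated blow-up as the unique extremal permuton.

## 1. Introduction

Let $\pi\in S_k$ and $\sigma\in S_n$. Denote by $I(\pi,\sigma)$ the number of $k$-term subsequences of $\sigma$ that are in the same relative order as $\pi$. By averaging, $\max_\sigma I(\pi,\sigma)/\binom nk$ does not increase with $n$. Its limit $\delta(\pi)$ is the *packing density* of $\pi$. The problem of determining it was posed by Wilf in 1992 (see [1, 15]).

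A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals. The density of $\pi$ in a permuton is the probability that $k$ independent random points form the pattern $\pi$. It is known that $\delta(\pi)$ is the maximum of this density over all permutons, and that the maximum is attained [9, 14].

The *iterated blow-up* $\mu_\pi$ is the permuton made of $k$ copies of itself, each scaled by $1/k$, with the $i$th copy in column $i$ and row $\pi(i)$ of the $k\times k$ grid. The density $\rho$ of $\pi$ in $\mu_\pi$ satisfies $\rho\ge k!/k^k+k^{1-k}\rho$. Hence every pattern has
$$\delta(\pi)\ge \frac{k!}{k^k-k}. \tag{1}$$

Few packing densities are known. Galvin, Kleitman and Stromquist showed that $\delta(132)=2\sqrt3-3$. Price [15], Albert, Atkinson, Handley, Holton and Stromquist [1], and Hästö [8] treated families of layered patterns. Sliačan and Stromquist [16] settled some short non-layered patterns using flag algebras. A permutation is *simple* if no set of between $2$ and $k-1$ of its entries is consecutive in both position and value. We know of no simple pattern of length at least four whose packing density has been determined. For $2413$, Presutti and Stromquist [14] found a construction of density $0.1047\ldots$, which beats the value $2/21$ in (1), and conjectured that it is optimal.

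The analogous parameter for graphs is the inducibility of Pippenger and Golumbic [13], and there the generic case is understood. Fox, Huang and Lee [6] and Yuster [17] showed that the iterated blow-up is optimal for almost all graphs. It is also optimal for random Cayley graphs with a few vertices deleted [7], and for rainbow tournaments [12] and large rainbow cliques [4]. Kiem and Wei [11] recently gave explicit examples among Cayley graphs.

For almost all permutations the answer involves one more parameter. A *bond* of $\pi$ is a pair $\{i,i+1\}$ with $|\pi(i)-\pi(i+1)|=1$.

**Theorem 1.1.** *For all but $o(k!)$ permutations $\pi\in S_k$ the following holds. If $\pi$ has $b$ bonds, then*
$$\delta(\pi)=\max\left\{\frac{2^b\,k!\;x^{k-2b}\,y^{2b}}{1-(k-2b)x^k}\ :\ x,y\ge0,\ \ (k-2b)x+2by=1\right\}.$$

We record some observations about Theorem 1.1.

- The maximum equals $(1+o(1))2^bk!/k^k$. For a random $\pi$, the number $b$ is asymptotically Poisson with mean $2$ [10]. So $\log_2(\delta(\pi)k^k/k!)$ has the same limit law.
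- An extremal permuton is obtained by replacing each bond with a monotone segment, and every other entry with a scaled copy of the whole permuton.
- The formula holds for every long pattern satisfying the seven conditions of Definition 2.1. We do not estimate how large $k$ must be, and we prove nothing about short patterns such as $2413$.

Our second result shows that (1) is sharp.

**Theorem 1.2.** *For all sufficiently large $k$,*
$$\min_{\pi\in S_k}\delta(\pi)=\frac{k!}{k^k-k}.$$
*The minimum is attained by $(e^{-2}+o(1))k!$ patterns, including almost all simple ones. For almost all simple $\pi$, the only permuton attaining $\delta(\pi)$ is $\mu_\pi$.*

The proof is built on the method of Cairncross, Mizgerd and Mubayi [4], which develops a framework of Mubayi and Razborov [12]. We take three ideas from it. All points of an extremal object have the same degree. Once some roles of the pattern are filled, the candidates for the other roles lie in disjoint sets. Finally, each point is assigned a role, and the copies that disobey the assignment are paid for by the wrongly placed pairs they contain. Using a small set of roles to distinguish all the others is the signature idea of [6, 7].

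Two obstacles are specific to permutations. First, our signature has about $k^{2/3}$ elements, so the partitioning argument loses a factor of about $\exp(k^{2/3})$. We recover this loss by putting the argument in entropy form and applying it twice. Second, with probability bounded away from zero, $\pi$ has two entries that are separated by exactly one other entry (see [3]). At such a pair the payment for wrongly placed pairs only breaks even, and a finer argument is required.

Theorem 1.1 is proved in Section 2 and Theorem 1.2 in Section 3. The estimates for random permutations are in the Appendix.

## 2. Proof of Theorem 1.1

### 2.1 Setup

Throughout, $k$ is large, all asymptotic notation is uniform in $\pi$, and distances are in the maximum norm. We call the elements of $[k]$ *roles*, and we picture role $i$ at the point $P_i=(i,\pi(i))$. Set
$$\ell=\lceil k^{0.01}\rceil,\qquad D=k^{0.05},\qquad m=k^{0.72}.$$
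A *vertical strip* is a set $((a-1)\ell,a\ell]\times\mathbb R$ with $a\in\mathbb N$. Horizontal strips are defined likewise.

A role *separates* two others if it lies strictly between them in at least one coordinate. Two roles form a *close pair* if their distance is at most $2D$. A role in no close pair is *isolated*. For a close pair $g$, let $S(g)$ consist of the two roles of $g$ and all their separators.

**Definition 2.1.** The pattern $\pi$ is *typical* if it has the following properties.

- **(T1)** For each $r\in\{2,4\ell,\lceil k^{1/3}\rceil\}$, at most $r^2\log k$ roles are within distance $r$ of another role.
- **(T2)** No two disjoint sets of at least $k^{0.69}$ roles form the same pattern.
- **(T3)** For $1\le q\le m$, a union of $q$ vertical strips and a union of $q$ horizontal strips have at most $20q$ roles in common.
- **(T4)** For all vertical strips $I,I'$, at most $40$ roles $i$ in $I$ admit a role $j\ne i$ such that either $|i-j|\le4m$ and $|\pi(i)-\pi(j)|\le4\ell$, or $P_j$ is within distance $2\ell$ of $I'$ and $|\pi(i)-\pi(j)|\le4m$. The same holds with the coordinates exchanged.
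- **(T5)** The sets $S(g)$ are pairwise disjoint.
- **(T6)** A set of roles that is an interval in both coordinates has size at most $2$ or exactly $k$. A set that is an interval in one coordinate and a union of at most two intervals in the other has size at most $3$ or at least $k-1$.
- **(T7)** No role is first or last in one coordinate and among the first six or last six in the other.

**Lemma 2.2.** *All but $o(k!)$ permutations in $S_k$ are typical.*

This is proved in the Appendix. Fix a typical $\pi$. By (T5), the close pairs are disjoint, and every separator of a close pair is isolated. In particular, such a separator lies between the two roles in only one coordinate. The bonds are the close pairs with no separator. A close pair with exactly one separator is *critical*. By (T1), there are $O(\log k)$ bonds and critical pairs. Let $B$ be the set of the $2b$ roles in bonds, and put $n=k-2b$.

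A *copy* is a tuple $X=(X_1,\dots,X_k)$ of points of the plane that are ordered, strictly and in both coordinates, like $P_1,\dots,P_k$. For a finite measure $\nu'$ of mass $|\nu'|$, let $t(\nu')$ be the $(\nu')^k$-measure of the set of copies. Let $\nu$ be $k$ times an extremal permuton, and put $T=t(\nu)=k^k\delta(\pi)/k!$. Every finite measure $\nu'$, even one with atoms, satisfies
$$t(\nu')\le T\,(|\nu'|/k)^k. \tag{2}$$
To see this, sample a long permutation from $\nu'/|\nu'|$, breaking ties arbitrarily. From now on we ignore $\nu$-null sets, such as horizontal and vertical lines.

Suppose that $x,y\ge0$ and $nx+2by=k$. Replace each $P_i$ with $i\notin B$ by a small copy of $\nu$ of mass $x$. Replace each bond by a short segment of mass $2y$ running in the direction of the bond. Applying (2) to this measure gives
$$T\ge 2^bx^ny^{2b}+T\,n(x/k)^k. \tag{3}$$
In particular, $T\ge2^b$. After rescaling, Theorem 1.1 says that equality holds in (3) for some $x$ and $y$. We shall find such a pair.

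### 2.2 Degrees

The *random copy* has law $\nu^k/T$ restricted to the set of copies. Let $N_S$ be the number of points of a copy that lie in a set $S$. Call a family of copies *$\alpha$-thin* if, for every Borel set $\mathcal B$ of ordered pairs of points, the members of the family that contain a pair from $\mathcal B$ have measure at most $\alpha T\nu^2(\mathcal B)$. The random copy lies in an $\alpha$-thin family with probability at most $k^2\alpha$.

**Lemma 2.3.** *Let $S$ be a Borel set.*

(a) *The random copy satisfies $\mathbb EN_S=\nu(S)$.*

(b) *The copies with $N_S\ge q$ form an $e^{4+2\nu(S)-q}$-thin family.*

(c) *If $\nu(S)\le4$, then the copies with $N_S\ge k-1$ form a $k(7/k)^k$-thin family.*

*Proof.* Multiply $\nu$ by $\lambda>0$ on $S$. By (2), $\mathbb E\lambda^{N_S}\le(1+(\lambda-1)\nu(S)/k)^k$, with equality at $\lambda=1$. Comparing derivatives there gives (a).

For points $u,v$, let $d(u,v)$ be the $\nu^{k-2}$-measure of the ways to complete $u,v$ to a member of the family, summed over the two roles that they play. It suffices to show $d(u,v)\le\alpha T$.

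For (b), multiply $\nu$ by $e$ on $S$ and add unit atoms at $u$ and $v$. Then (2) gives $e^{q-2}d(u,v)\le Te^{2+2\nu(S)}$. For (c), divide $\nu$ by $k$ outside $S$ and add the same atoms. The total mass is at most $7$, so $d(u,v)/k\le T(7/k)^k$. ∎

### 2.3 Partitioning argument

For a copy $X$, let $R_i(X)$ be the set of points that can replace $X_i$ in $X$, and put $r_i=\nu(R_i(X))$. This set is a rectangle, determined by the at most four *neighbours* of $i$, namely the roles next to $i$ in some coordinate. Two such rectangles meet only if their roles form a bond. Let $W(X)$ be the set of points in none of the rectangles.

Put $\psi(r)=r-1-\log r\ge0$. For $B\subseteq A\subseteq[k]$, define
$$\Psi_A(X)=|A|-\sum_{i\notin A}\log r_i=\Big(k-\sum_{i\notin A}r_i\Big)+\sum_{i\notin A}\psi(r_i).$$
The bracket is the measure of the complement of $\bigcup_{i\notin A}R_i(X)$. Since $r\le2+7\psi(r)$, for every set $S$ of roles we have
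$$\nu(W(X))\le\Psi_A(X),\qquad \nu\Big(W(X)\cup\bigcup_{i\in S}R_i(X)\Big)\le2|S|+7\Psi_A(X). \tag{4}$$

**Lemma 2.4.** *Let $B\subseteq A\subseteq[k]$ and let $X$ be the random copy. Let $U_i$, $i\notin A$, be pairwise disjoint sets, which may depend measurably on $X_A=(X_a)_{a\in A}$. Let $\phi$ be the expected number of $i\notin A$ with $X_i\notin U_i$. Then*
$$\mathbb E\Psi_A(X)=O\big((|A|+\phi+1)\log k\big).$$

*Proof.* Let $h$ denote differential entropy with respect to powers of $\nu$. Thus $h(X)=\log T\ge0$ and $h(X_A)\le|A|\log k$.

Each role has at most four neighbours, so we can split $[k]\setminus A$ into five sets, none containing two neighbours. Let $C$ be one of them. Given the points with roles outside $C$, the $X_i$ with $i\in C$ are independent and $\nu$-uniform on their rectangles. By the chain rule and subadditivity,
$$0\le h(X)\le|A|\log k+\sum_{i\notin A\cup C}h(X_i\mid X_A)+\sum_{i\in C}\mathbb E\log r_i.$$
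Summing over the five sets gives
$$-\sum_{i\notin A}\mathbb E\log r_i\le5|A|\log k+4\sum_{i\notin A}h(X_i\mid X_A).$$
Put $q_i=\mathbf 1_{U_i}+k^{-2}$. Gibbs' inequality gives $h(X_i\mid X_A)\le\mathbb E[-\log q_i(X_i)+\int q_i\,d\nu-1]$. The $U_i$ are disjoint, so $\sum_i\int q_i\,d\nu\le k+1$. Hence $\sum_{i\notin A}h(X_i\mid X_A)\le2\phi\log k+|A|+1$, and the lemma follows. ∎

### 2.4 A reference copy

Put $r=\lceil k^{1/3}\rceil$. Let $A$ consist of the roles that have a coordinate divisible by $r$, together with the roles within distance $r$ of another role. Then $B\subseteq A$, and $|A|\le k^{0.67}$ by (T1). Any two roles outside $A$ are separated by a role in $A$.

For $i\notin A$, let $U_i$ be the set of points that are placed relative to $X_A$ as $P_i$ is placed relative to $(P_a)_{a\in A}$. These sets are disjoint and $\phi=0$. Lemma 2.4 therefore gives $\mathbb E\Psi_A=O(k^{0.67}\log k)$.

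Let $\omega=\mathbb E\,\nu(W(X))$. By Markov's inequality, we can fix a copy $Y$ with
$$\Psi_A(Y)\le k^{0.68}\qquad\text{and}\qquad\nu(W(Y))\le3\omega. \tag{5}$$
From now on, $R_i=R_i(Y)$ and $W=W(Y)$.

We use $Y$ to give each point $v$ coordinates $\gamma(v)=(\xi(v),\zeta(v))$. Here $\xi(v)-\frac12$ is the number of points of $Y$ to the left of $v$, and $\zeta(v)-\frac12$ is the number below $v$. Thus $v\in R_i$ exactly when $\|\gamma(v)-P_i\|=\frac12$.

The *displacement* of role $i$ in a copy $X$ is $\|\gamma(X_i)-P_i\|$. The role is *misplaced* if $X_i\notin R_i$. Let $M(X)$ be the number of misplaced roles. Since $\xi(X_j)$ is nondecreasing in $j$,
$$\text{every role } j \text{ with } i\le j\le\xi(X_i)-\tfrac32\text{ is misplaced.} \tag{6}$$
The same holds in the other three directions. In particular, every displacement is at most $M(X)+\frac12$.

**Lemma 2.5.** *The copies with $M(X)>m$ form an $e^{-k^{0.71}}$-thin family.*

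*Proof.* For each misplaced role $i$ with $X_i\notin W$, choose $f(i)\ne i$ with $X_i\in R_{f(i)}$. We claim that $f$ takes at most $k^{0.7}$ values.

Suppose not, and keep one role for each value. Join two kept roles if their values are neighbours, or if one of them is the value of the other. This graph has maximum degree at most $6$, so it has an independent set $S$ of size at least $k^{0.7}/7$. Then $S\cap f(S)=\emptyset$.

If $i<j$ are in $S$, then $\xi(X_i)\le\xi(X_j)$, so $f(i)\le f(j)+1$. As $f(i)$ and $f(j)$ are distinct and are not neighbours, $f(i)<f(j)$. The same holds vertically. So $S$ and $f(S)$ form the same pattern, contrary to (T2).

Hence more than $m$ points of $X$ lie in the union of $W$ and some $\lfloor k^{0.7}\rfloor$ of the rectangles. There are at most $k^{k^{0.7}}$ such unions. By (4) and (5), each has measure at most $3k^{0.7}$. Now apply Lemma 2.3(b). ∎

### 2.5 Recognizing roles

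We next show that the role of a point can usually be read off from its location. Say that role $j$ is *near* $v$ if $\|\gamma(v)-P_j\|\le2\ell$. Say that $j$ is *in line with* $v$ if one coordinate of $\gamma(v)-P_j$ has absolute value at most $2\ell$ and the other at most $2m$.

Redefine $U_i$ to be the set of points $v$ such that either $i$ is the only role near $v$, or no role is near $v$ and $i$ is the only role in line with $v$. These sets are disjoint.

**Lemma 2.6.** *If $M(X)\le m$, then at most $k^{0.03}+O(M(X)/\ell)$ roles $i$ have $X_i\notin U_i$.*

*Proof.* All displacements are at most $2m$. Call $i$ *horizontally far* if $|\xi(X_i)-i|>2\ell$, and define *vertically far* likewise. Call a strip *active* if it is at most two strips away from a parallel strip containing $\ell$ misplaced roles. There are at most $q=\lfloor5M(X)/\ell\rfloor\le m$ active strips in each direction. By (6), if $i$ is horizontally far, then $P_i$ and $\gamma(X_i)$ both lie in active vertical strips. The analogous statement holds vertically.

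We count the roles with $X_i\notin U_i$ in three cases.

If $i$ is far in neither direction, then $i$ is near $X_i$. So another role is also near $X_i$, and it is within distance $4\ell$ of $i$. By (T1), there are at most $k^{0.03}$ such $i$.

At most $20q$ roles are far in both directions, by (T3).

Finally, suppose that $i$ is far only horizontally; the vertical case is symmetric. Then $i$ is in line with $X_i$ but not near it. So some role $j\ne i$ is also in line with $X_i$. Let $I$ and $I'$ be the vertical strips containing $P_i$ and $\gamma(X_i)$. Then $j$ satisfies one of the two conditions in (T4). Both strips are active, and both move monotonically with $i$, so at most $2q$ pairs $(I,I')$ occur. By (T4), this case contributes at most $80q$ roles. ∎

Put $\varepsilon=e^{-D/4}$.

**Lemma 2.7.** *The copies in which some displacement exceeds $D$ form an $(\varepsilon/k^2)$-thin family.*

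*Proof.* Suppose that $M(X)\le m$. If $i$ is misplaced and $X_i\notin W$, then another role is near $X_i$, so $X_i\notin U_i$. Lemma 2.6 now gives $M(X)\le N_W+k^{0.03}+O(M(X)/\ell)$. Hence
$$M(X)\le2N_W+2k^{0.03}\qquad\text{whenever }M(X)\le m. \tag{7}$$

Apply Lemma 2.4 a second time, with $A=B$ and the new sets $U_i$. By Lemma 2.3(a) and (5), $\mathbb EN_W\le3\omega$. So Lemmas 2.5 and 2.6 and (7) give $\phi=O(k^{0.03}+\omega/\ell)$. By (4),
$$\omega\le\mathbb E\Psi_B=O\big((k^{0.03}+\omega/\ell)\log k\big).$$
Therefore $\omega=O(k^{0.03}\log k)$, and so $\nu(W)\le k^{0.04}$.

If some displacement exceeds $D$, then $M(X)\ge D-\frac12$. By (7), either $M(X)>m$ or $N_W\ge D/3$. The result follows from Lemmas 2.5 and 2.3(b). ∎

### 2.6 Aligned copies

Let $Q_i=\{v:\|\gamma(v)-P_i\|\le D\}$. For a close pair $g=\{i,j\}$, let $Q_g=Q_i\cup Q_j$. The *region* of an isolated role $i$ is $Q_i$, and the region of each role in a close pair $g$ is $Q_g$. Distinct regions are disjoint. Put
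$$w_i=\nu(Q_i)\ \text{ for isolated } i,\qquad w_i=\nu(Q_g)/2\ \text{ for } i\in g,\qquad w_0=k-\sum_{i=1}^kw_i.$$
A copy is *aligned* if each of its points lies in the region of its role. Let $t_a$ be the measure of the aligned copies. By Lemma 2.7,
$$t_a\ge(1-\varepsilon)T\ge(1-\varepsilon)2^b. \tag{8}$$

For each close pair $g$ that is not a bond, choose one separator $s=s(g)$. The *units* are the triples $g\cup\{s(g)\}$, the bonds, and the remaining single roles. By (T5), they partition $[k]$. Let $\Omega$ be the set of tuples in which every point lies in the region of its role, and the points of each unit are in the correct relative position. It contains all aligned copies. Let $p$ be the probability that a $\nu^k$-uniform element of $\Omega$ is not a copy.

Consider a unit $\{i,j,s\}$, where $g=\{i,j\}$. After applying a symmetry of the square, we may suppose that $s$ is above $i$ and below $j$. Since $s$ is isolated, $Q_s$ lies entirely on the correct horizontal side of $Q_g$. For $c\in Q_s$, let $N(c)$ be the measure of the part of $Q_g$ below $c$. Let $J(c)$ be the measure of the pairs $(u,u')\in Q_g^2$ that have $u$ below $c$ and $u'$ above $c$, but are in the wrong horizontal order. Given $X_s=c$, the admissible pairs $(X_i,X_j)$ have measure
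$$N(c)(2w_i-N(c))-J(c)=w_i^2-(N(c)-w_i)^2-J(c).$$
Let $\lambda_g$ be the average of $(N(c)-w_i)^2+J(c)$ over $c\in Q_s$.

For a bond $g$, let $\lambda_g$ be the measure of the unordered pairs in $Q_g$ that do not run in the direction of the bond. Then
$$t_a=(1-p)\prod_{i\text{ isolated}}w_i\prod_{g=\{i,j\}\text{ not a bond}}(w_i^2-\lambda_g)\prod_{g=\{i,j\}\text{ a bond}}(2w_i^2-\lambda_g). \tag{9}$$

By (8) and (9), $\prod_{i=1}^kw_i\ge1-\varepsilon$. So $w_0+\sum_i\psi(w_i)\le2\varepsilon$, and $w_i=1+O(\sqrt\varepsilon)$ for every role $i$.

Let $y$ be the average of $w_i$ over $B$, with $y=1$ if $b=0$. Put
$$x=\frac{k-2by}{n},\qquad\Phi=2^bx^ny^{2b},\qquad\Delta=\log\frac{\Phi}{t_a}.$$
We will show that equality holds in (3) for these $x$ and $y$. Both are $1+O(\sqrt\varepsilon)$. Also $\Phi\le2^b$ by the AM–GM inequality, so $\Delta\le2\varepsilon$.

Take logarithms in (9), and use the two relations
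$$-\sum_{i\notin B}\log\frac{w_i}x=\frac{w_0}x+\sum_{i\notin B}\psi\Big(\frac{w_i}x\Big),\qquad-\sum_{i\in B}\log\frac{w_i}y\ge0.$$
We obtain $\Delta\ge0$ and
$$w_0+\sum_{i\notin B}(w_i-x)^2+\sum_g\lambda_g+p=O(\Delta). \tag{10}$$
The deficit $\Delta$ will pay for all errors from here on.

### 2.7 Counting the copies of $\pi$

We assign a *class* $V_i$ to each role. If $i$ is isolated or lies in a bond, then $V_i$ is its region. For a unit $\{i,j,s\}$ oriented as above and a point $u\in Q_g$, let $\theta(u)$ be the fraction of $Q_s$ that lies below $u$. Put
$$V_i=\{u\in Q_g:\theta(u)\le\tfrac12\},\qquad V_j=Q_g\setminus V_i.$$

Let $0<\tau<1$, and let $E$ be either $\{\theta<\tau\}$ or $\{\theta\le\tau\}$. Then $N(c)\le\nu(E)$ on the lowest $\tau$-fraction of $Q_s$, and $N(c)\ge\nu(E)$ on the rest. Consequently,
$$(\nu(E)-w_i)^2\le\lambda_g/\min(\tau,1-\tau). \tag{11}$$

For a critical pair $g$, put $Z_g=Q_g\cup Q_{s(g)}$. The *zones* are the sets $Z_g$ and the classes not contained in any of them. Each zone has measure at most $4$. A pair of points $u,v$ is *bad* in each of the following cases.

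- One of the points lies in no class.
- Both lie in the class of a bond, and they do not run in the direction of the bond.
- We have $u\in V_i$ and $v\in V_j$ in different zones, and $u,v$ are not in the same relative position as $P_i,P_j$.

**Lemma 2.8.** *The bad pairs have measure $O(k^2\Delta)$.*

*Proof.* The first two kinds are covered by (10). For the third kind, we prove the bound $O(\Delta)$ for each pair of classes.

In a unit $\{i,j,s\}$, call $(u,c)\in Q_g\times Q_s$ *flexible* if the points of $Q_g$ that complete it to a correctly placed triple have measure at least $1/2$. If $(u,c)$ is not flexible, there are two possibilities. Either $|N(c)-w_i|>1/5$, or $u$ is in the wrong horizontal order with a set of measure more than $1/5$ on the other side of $c$. By Markov's inequality, the pairs that are not flexible have measure $O(\lambda_g)$.

Let $X$ be uniform on $\Omega$. We claim that the law of $X_i$ has $\nu$-density at least $1/10$ on $V_i$, outside a set of measure $O(\Delta)$. For a bond, we mean the sum of the laws of its two points.

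The claim is immediate for a single role. For a bond or a chosen separator, it follows from the definition of $\lambda_g$ and Markov's inequality. For the two other roles of a triple, discard each $u$ that fails to be flexible with more than a quarter of $Q_s$. A remaining point of $V_i$ is on the side of $i$ for at least half of $Q_s$, so its density is at least $1/8-o(1)$. The same applies to $V_j$.

Different units are independent. If $X_i\in V_i$ and $X_j\in V_j$ form a bad pair, then $X$ is not a copy. So the bad pairs between two classes from different units have measure $O(p+\Delta)=O(\Delta)$.

It remains to treat a unit $\{i,j,s\}$ in which $g$ has a second separator $s'$. Note that $s'$ is a unit by itself. Define $\theta'(u)$ as the fraction of $c'\in Q_{s'}$ for which $u$ lies on the side of $j$. Consider the triples $(u,c,c')\in Q_g\times Q_s\times Q_{s'}$ in which $u$ is on the side of $i$ for one of $c,c'$ and on the side of $j$ for the other. Their measure is
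$$w_sw_{s'}\int_{Q_g}\big(\theta(1-\theta')+\theta'(1-\theta)\big)\,d\nu\ \ge\ w_sw_{s'}\kappa,\qquad\text{where }\kappa=\int_{Q_g}\min(\theta,1-\theta)\,d\nu.$$
No element of $\Omega$ containing such a triple is a copy. Separating the flexible pairs $(u,c)$ from the others gives $\kappa=O(p+\lambda_g)=O(\Delta)$.

The bad pairs between $Q_g$ and $Q_s$ have measure $O(\kappa)$. A bad pair $(u,u')\in V_i\times V_j$ is in the wrong horizontal order. If $\theta(u)\le1/4$, then it is counted by $J(c)$ for at least a quarter of all $c$, so these pairs have measure at most $4\lambda_g$. The points $u\in V_i$ with $\theta(u)>1/4$ have measure at most $4\kappa$. ∎

Call a copy *local* if at least $k-1$ of its points lie in one zone.

**Lemma 2.9.** *A copy with no bad pair is aligned or local.*

*Proof.* Let $X$ be a copy that has no bad pair and is not local. The roles whose points lie in a given $Z_g$ form an interval in one coordinate and at most two intervals in the other. By (T6), there are at most three of them. The roles whose points lie in any other zone form an interval in both coordinates. So there is at most one of them, or they form a bond. Thus only $O(\log k)$ zones contain more than one point, and none contains more than three.

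Suppose that $X_i\in V_j$. Apart from at most two points in its own zone, each of the $i-1$ points to the left of $X_i$ lies in a class $V_{j'}$ with $j'<j$. Hence $i\le j+O(\log k)$. The other three directions are the same, so $\|P_i-P_j\|=O(\log k)$. Therefore $i=j$ or $\{i,j\}$ is a close pair, and $X_i$ lies in the region of $i$. ∎

Split the copies into three families. The aligned copies have measure $t_a$. Let $t_b$ be the measure of the non-aligned copies that contain a bad pair. By Lemma 2.9, the remaining copies are local and contain no bad pair; let $t_l$ be their measure. Lemmas 2.7 and 2.8 give $t_b=O(\varepsilon\Delta)T$, so
$$T\le\Phi e^{-\Delta}+O(\varepsilon\Delta)T+t_l. \tag{12}$$
By Lemma 2.3(c), $t_l\le k^4(7/k)^kT$. Since $\Phi\le T$, it follows from (12) that
$$\Delta\le\eta^4,\qquad\text{where }\eta=10^{-k}. \tag{13}$$

Consider a copy counted by $t_l$ whose zone is a single class. By (T6), it lies entirely in that class. The class does not belong to a bond, because $\pi$ is not monotone. By (2), the copies inside $V_i$ have measure at most $T(\nu(V_i)/k)^k$. Only the zones $Z_g$ remain.

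### 2.8 The critical case

Fix a critical pair $g=\{i,j\}$ with separator $s$. By symmetry, assume that $j=i+1$ and $\pi(j)=\pi(i)+2$. Put $C=Q_s$, and split $Q_g$ into
$$L=\{\theta<\eta\},\qquad K=\{\eta\le\theta\le1-\eta\},\qquad H=\{\theta>1-\eta\}.$$
By (10) and (11), each of $\nu(L)$, $\nu(H)$ and $\nu(C\cup K)$ differs from $x$ by $O(\sqrt{\Delta/\eta})$. By (11) and (13), $\nu(K)\le\eta$.

A point of $K$ can play role $i$ or role $j$, depending on the choice of $X_s$. It can also complete copies whose other points all lie in $C$. This is why we group $K$ with $C$.

**Lemma 2.10.** *The copies that have no bad pair and at least $k-1$ points in $Z_g$ have measure at most*
$$Tk^{-k}\big(\nu(L)^k+\nu(H)^k+\nu(C\cup K)^k\big)+o(\Delta/k)\,T.$$

*Proof.* Write $u'\prec u$ if $u'$ is both below and to the left of $u$. We first show that
$$\iint_{u,u'\in Q_g,\ u'\not\prec u}\theta(u)(1-\theta(u'))\,d\nu(u)\,d\nu(u')\le\lambda_g. \tag{14}$$
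Let $c$ be uniform on $C$, so that $\lambda_g\ge\operatorname{Var}N(c)+\mathbb EJ(c)$. Take an unordered pair with $u$ below $u'$, and write $\theta=\theta(u)$ and $\theta'=\theta(u')$. The pair contributes $2\theta(1-\theta')$ to the variance. If $u\prec u'$, it contributes only $\theta(1-\theta')$ to the integral. Otherwise it contributes $\theta'-\theta$ to $\mathbb EJ(c)$, and its contribution to the integral is
$$\theta(1-\theta')+\theta'(1-\theta)=2\theta(1-\theta')+(\theta'-\theta).$$
This proves (14).

Call $u\in L$ an *outlier* if $\nu\{u'\in L:u'\not\prec u\}<\eta$. Call $u\in H$ an outlier if $\nu\{u'\in H:u\not\prec u'\}<\eta$. Let $O$ be the set of outliers. The part of $L$ above any one of its outliers has measure less than $\eta$, and symmetrically for $H$. Hence $\nu(O)\le2\eta$.

Call the following pairs *costly*:

- pairs $(u,u')\in Q_g^2$ with $u\notin L$, $u'\notin H$ and $u'\not\prec u$;
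- pairs $(u,c)\in(L\setminus O)\times C$ with $c$ below $u$;
- pairs $(u,c)\in(H\setminus O)\times C$ with $c$ above $u$.

By (14), the costly pairs have measure $O(\lambda_g/\eta^2)$. By Lemma 2.3(c), the copies under consideration that contain one have measure $k(7/k)^kT\cdot O(\Delta/\eta^2)=o(\Delta/k)T$.

For an outlier $u\in L$, let $F(u)$ consist of $O$, $K$, the points of $C$ below $u$, and the points $u'\in L$ with $u'\not\prec u$. Define $F(u)$ symmetrically for outliers in $H$. Then $\nu(F(u))\le6\eta$. The copies under consideration that contain an outlier $u$ and another point of $F(u)$ therefore have measure at most
$$k(7/k)^kT\cdot6\eta\,\nu(O)\le Tk^{-k}\nu(O). \tag{15}$$

Let $X$ be one of the copies that remain. We claim that it lies in $L\setminus O$, in $H\setminus O$, or in $C\cup K$.

The copy has at most one point in $K$, and its points in $L$, $K$ and $H$ come in this order under $\prec$. Its points in $L$ are below all of its points in $C$, and its points in $H$ are above them. It has at most one point outside $Z_g$. Such a point is in no bad pair, so it is above or below all the others, and it does not lie horizontally between two points of $Q_g$ or two points of $C$. Thus the roles placed in $L$ form an interval in both coordinates, and so do those placed in $H$.

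Suppose that $X$ lies in $L$. If it contained an outlier $u$, then the other $k-1$ points would all be $\prec u$, contrary to (T6). So $X$ lies in $L\setminus O$. The same argument applies to $H$.

Otherwise, by (T6), each of $L$ and $H$ contains at most two points of $X$. The roles placed in $C$ then form a horizontal interval of length at least $k-6$. By (T7), the lowest and highest points of $X$ both lie in $C$. So $X$ has no point in $L$, in $H$, or outside $Z_g$. This proves the claim.

By (2), the remaining copies have measure at most
$$Tk^{-k}\big(\nu(L\setminus O)^k+\nu(H\setminus O)^k+\nu(C\cup K)^k\big).$$
The function $z^k$ has derivative at least $1$ for $z\ge1-1/k$. Putting the outliers back into $L$ and $H$ therefore raises this bound by at least $Tk^{-k}\nu(O)$, which covers (15). ∎

### 2.9 The extremal case

For $i\notin B$, put $z_i=\nu(V_i)$. For the three roles in the unit of a critical pair, use $\nu(L)$, $\nu(H)$ and $\nu(C\cup K)$ instead. Then $\sum_{i\notin B}z_i\le nx$. By (10) and (11), $\sum_{i\notin B}(z_i-x)^2=O(\Delta/\eta)$. By (13), all the $z_i$ are within $1/k$ of $1$, as is $x$. Taylor's theorem gives
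$$\sum_{i\notin B}z_i^k\le nx^k+2k^2\sum_{i\notin B}(z_i-x)^2=nx^k+O(k^2\Delta/\eta).$$
Together with Lemma 2.10 and the last paragraph of Section 2.7, this yields
$$t_l\le T\,n(x/k)^k+o(\Delta)T.$$
Substitute this into (12). By (8), $T\le(1+2\varepsilon)\Phi$, so we obtain
$$T\big(1-n(x/k)^k\big)\le\Phi e^{-\Delta}+o(\Delta)\Phi\le\Phi\,(1-\Delta/4).$$
By (3), the left side is at least $\Phi$. Hence $\Delta=0$, and equality holds in (3). This proves Theorem 1.1. ∎

## 3. Proof of Theorem 1.2

The number of bonds of a random permutation converges in law to a Poisson variable of mean $2$ [10]. So $(e^{-2}+o(1))k!$ patterns are typical and have no bond. By (T6), these are exactly the typical simple patterns. This agrees with the count of simple permutations in [2].

For these patterns, Theorem 1.1 gives $\delta(\pi)=k!/(k^k-k)$, which is the minimum by (1). A typical pattern with a bond has $\delta(\pi)\ge2k!/k^k$, which is larger. It remains to prove uniqueness.

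Let $\pi$ be typical and simple, and let $\nu$ be $k$ times any extremal permuton. Then $x=1$, and Section 2.9 gives $\Delta=0$. By (10), $w_0=p=0$, every $w_i$ equals $1$, and every $\lambda_g$ equals $0$.

For a close pair $g=\{i,j\}$, almost every point of $Q_{s(g)}$ therefore splits $Q_g$ into the same two halves $V_i$ and $V_j$, and these halves are in the correct relative position. So $\Omega=V_1\times\dots\times V_k$ up to a null set, and almost every element of this product is a copy. Since the marginals are uniform, $V_i$ is carried by the square in column $i$ and row $\pi(i)$ of the $k\times k$ grid.

As $\pi$ is simple, almost every copy meets all of these squares or lies in one of them. Thus
$$T=1+\sum_{i=1}^kt(\nu|_{V_i}).$$
We also know that $T=1+k\cdot Tk^{-k}$. By (2), each $\nu|_{V_i}$ must be a scaled extremal permuton. Repeating the argument inside each square shows that $\nu/k$ agrees with $\mu_\pi$ on the $k^d\times k^d$ grid for every $d$. Hence $\nu/k=\mu_\pi$. ∎

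## 4. Appendix

*Proof of Lemma 2.2.* Let $\pi$ be uniformly random. We show that each property fails with probability $o(1)$.

**(T1)** The expected number of roles in question is at most $5r^2$. Apply Markov's inequality.

**(T2)** This is the known first moment bound for twins in permutations (see [5]). With $q=\lceil k^{0.69}\rceil$, the expected number of offending pairs of $q$-sets is at most
$$\binom kq^2\frac1{q!}\le\Big(\frac{e^3k^2}{q^3}\Big)^q=o(1).$$

**(T3)** For a given $q$, the failure probability is at most
$$k^{2q}\binom{q\ell}{20q}\Big(\frac{q\ell}k\Big)^{20q}\le\big(k^2(q\ell^2/k)^{20}\big)^q\le k^{-3q}.$$
Now sum over $q$.

**(T4)** Fix $I$ and $I'$. Each of the two conditions names a set of candidate pairs $e=\{i,j\}$ and requires $|\pi(i)-\pi(j)|\le a_e$, where $a_e$ is $4\ell$ or $4m$. The sum of $a_e$ over all candidates is $O(\ell^2m)=O(k^{0.74})$.

If more than $40$ roles admit a partner, then the satisfied candidates contain a forest with $20$ edges. Reveal the values of $\pi$ outward from a root of each tree. This shows that a given forest is satisfied with probability at most $\prod_e(3a_e/k)$. So the failure probability is $O(k^{-5.2})$, and we can sum over the $O(k^2)$ pairs of strips.

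**(T5)** A given set of $q\le5$ points of $[k]^2$ consists of roles with probability $O(k^{-q})$. Two intersecting close pairs give three roles within distance $4D$ of each other. The expected number of such triples is $O(D^4/k)$.

Now suppose that $g$ and $g'$ are disjoint and $s\in S(g)\cap S(g')$. The choice of $s$ contributes a factor $O(k)$ to the expected number of such configurations. Each of the two pairs contributes $O(D^2/k)$ if it contains $s$, and $O(D^3/k)$ otherwise. The total is $O(D^6/k)=o(1)$.

**(T6)** A given set of $j$ positions is mapped onto a given set of $j$ values with probability $1/\binom kj$. So the failure probability is at most
$$\sum_{j=3}^{k-1}\frac{(k-j+1)^2}{\binom kj}+2\sum_{j=4}^{k-2}\frac{j(k-j+1)^3}{\binom kj}=O(1/k).$$

**(T7)** This forbids $O(1)$ points of $[k]^2$, each of which is a role with probability $1/k$. ∎
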